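\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{oss}{Remark}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{ex}[teo]{Example}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Sparse graphs without cuts of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $d$-cut of a graph is a bipartition in which every vertex has at most $d$ neighbours on the other side. We prove that the least number of edges of an $n$-vertex graph with no $d$-cut is $(\lambda_d+o(1))n$, where
$\lambda_d=\frac{d^2+3d+1}{2d+1}-d^{-\Theta(d)}$.
The correction term is due to the vertices of degree $d+3$. If that degree is forbidden and $d\geq134$, the rational term is the exact constant.
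\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}
This paper is about the number of edges that a graph needs in order to have no cut of bounded degree.

A \emph{$d$-cut} of a graph is a partition of its vertices into two nonempty parts, such that every vertex has at most $d$ neighbours in the other part. A graph with no $d$-cut is called \emph{$d$-immune}. Let $f_d(n)$ be the least number of edges of a $d$-immune graph on $n$ vertices, and let $\lambda_d=\lim_n f_d(n)/n$.

The $1$-cuts are the matching cuts, and for them the extremal problem was solved by Farley and Proskurowski \cite{FP}: $f_1(n)=\lceil 3(n-1)/2\rceil$. The extremal graphs are described in \cite{BFP}. Gomes and Sau \cite{GS} introduced $d$-cuts for arbitrary $d$. The work closest to ours is that of Neopryatnaya, Verdenko and Voronov \cite{NVV}, who proved that $f_2(n)\geq 2n-1$ and gave bounds for $f_d(n)$ when $d\geq3$.

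We determine $\lambda_d$ up to a superexponentially small term, and we find the order of the logarithm of that term. Set
$$
\mu_d=\frac{d^2+3d+1}{2d+1}=\frac d2+\frac54-\frac1{8d+4}.
$$

\begin{main}
There are absolute constants $C$ and $d_0$ such that, for all $d\geq d_0$,
$$
\mu_d-d^{-d/9}\ \leq\ \lambda_d\ \leq\ \mu_d-d^{-Cd}.
$$
The upper bound holds for every $d\geq2$.
\end{main}

The number $\mu_d$ comes from a simple family of graphs (Example \ref{basic}), made of long paths, of vertices that connect different paths, and of one vertex adjacent to all the connecting ones.

In Section 2 we compare an arbitrary $d$-immune graph with this family. A counting identity shows that only three kinds of vertices can push the density below $\mu_d$:
\begin{itemize}
\item[V1.] vertices of degree at least $2d$;
\item[V2.] vertices of degree $d+1$;
\item[V3.] vertices of degree $d+3$.
\end{itemize}
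For $d\geq134$ the first two kinds cost more than they save. So a $d$-immune graph on $n\geq2$ vertices, none of degree $d+3$, has at least $\mu_dn$ edges, and this constant is optimal (Theorem \ref{exact}).

In Section 3 we show that the third kind can produce a saving only if it makes up at most a fraction $d^{-d/9}$ of the vertices. This gives the lower bound (Theorem \ref{lower}).

In Section 4 we show that such a saving does occur (Theorem \ref{upper}). A few vertices of degree $d+3$, placed far apart on the paths, force one side of any $d$-cut to contain a positive fraction of the long segments between them. There are few sets of segments compared with the number of connecting vertices, and a random choice of the connections excludes all of these sets at once.

Two of our tools are familiar. The alternative between a subgraph with prescribed minimum degrees and a degeneracy ordering is used in work on partitions under degree constraints, such as \cite{St}. The construction in Section 4 uses the configuration model \cite{Bo}, and treats short cycles by an alteration in the manner of Erd\H{o}s \cite{Er}.

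The value of $d_0$ given by our proof is very large. We do not determine $\lambda_d$ exactly for any fixed $d\geq2$.

\section{Preliminaries on cuts and cores}

\subsection{Immune graphs}
Graphs are finite and simple, unless we call them multigraphs. For a graph $G$ with vertex set $V$ we write $n=|V|$. The number of edges of $G$ is $e(G)$, and the number of edges inside $X\subseteq V$ is $e(X)$. We put $x_+=\max(x,0)$.

Complete graphs on at least $2d+1$ vertices are $d$-immune. If two $d$-immune graphs are glued at one vertex the result is $d$-immune, because a $d$-cut can split neither of them. Hence $m\mapsto f_d(m+1)$ is subadditive for $m\geq 2d$, and $\lambda_d$ exists by Fekete's lemma.

\begin{defin}
A \emph{core} is a nonempty set $X\subseteq V$ such that every $v\in X$ has at least $\deg v-d$ neighbours in $X$.
\end{defin}

A set $X\neq V$ is a side of a $d$-cut if and only if it is a core and no vertex outside $X$ has more than $d$ neighbours in $X$. In particular, a $d$-immune graph with $n\geq2$ has minimum degree at least $d+1$, and it has no core with at most $d$ vertices.

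\begin{oss}\label{ends}
Let $P$ be an induced path whose vertices have degree $d+2$ in $G$, and let $X$ be a core that meets $P$. Consider a component of $X\cap P$. If it is a single vertex, this vertex has at least two neighbours in $X\smallsetminus P$. Otherwise each of its two ends has at least one. In both cases at least two edges of $G[X]$ leave $P$.
\end{oss}

\subsection{The excess of a graph}
Put $\sigma(v)=\deg v-d-2$, and define the \emph{excess} of $G$ as
$$
\Psi(G)=(2d+1)\,e(G)-(d^2+3d+1)\,n=(2d+1)\bigl(e(G)-\mu_dn\bigr).
$$

\begin{lemma}\label{identity}
Let $F$ be a set of vertices of degree $d+2$ that induces a forest with $t$ components, and let $D=V\smallsetminus F$. Then
$$
\Psi(G)=t+e(D)+\sum_{v\in D}\bigl(d\,\sigma(v)-d-1\bigr).
$$
\end{lemma}
\begin{proof}
Since $\sum_{v\in D}\sigma(v)=2e(G)-(d+2)n$, we have
$$\Psi(G)=(d+1)\sum_{v\in D}\sigma(v)-(e(G)-n).$$
Moreover $e(G)=|F|-t+\sum_{v\in D}\deg v-e(D)$, so
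$$e(G)-n=-t-e(D)+\sum_{v\in D}(\sigma(v)+d+1).\qedhere$$
\end{proof}

We will use the following result of \cite{FLSUW}: for all $r,s,g\geq2$ there is a finite bipartite graph of girth greater than $g$, with all degrees equal to $r$ in one class and to $s$ in the other.

\begin{ex}\label{basic}
Let $d,m\geq2$. Take a bipartite graph $\Gamma$ of girth greater than $2d$, with $N$ vertices of degree $dm+2$ in the first class and $M$ vertices of degree $d+1$ in the second. We call the latter \emph{terminals}. Replace each vertex of the first class by a path on $m$ vertices, and distribute its edges so that all vertices of the path have degree $d+2$. Finally add a vertex $z$ adjacent to all terminals.

The resulting graph $G$ is $d$-immune. Indeed, let $X$ be the side of a $d$-cut that does not contain $z$. Then $X$ is a core with at most $d$ terminals. By Remark \ref{ends}, contracting the paths turns $G[X]$ into a subgraph of $\Gamma$ of minimum degree at least $2$. This subgraph has a cycle of length at most $2d$, which is impossible.

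No vertex of $G$ has degree $d+3$, because $\deg z=M\geq 2d+2$. Lemma \ref{identity}, with $F$ the union of the paths, gives $\Psi(G)=N-(d^2+3d+1)$. As $n\geq mN$, we get $e(G)/n<\mu_d+1/m$.
\end{ex}

\section{Conditions on the degrees for the bound $e(G)\geq\mu_dn$}
In this section and in the next one, $d\geq134$ and $G$ is a $d$-immune graph with $n\geq2$.

\subsection{Types of vertices}
We say that a vertex is
\begin{itemize}
\item[-] \emph{low} if its degree is $d+1$, and \emph{light} if its degree is $d+1$ or $d+2$;
\item[-] a \emph{fork} if its degree is $d+3$;
\item[-] \emph{middle} if its degree is at least $d+4$ and at most $2d-1$;
\item[-] a \emph{hub} if its degree is at least $2d$.
\end{itemize}
Let $a$, $b$ and $h$ be the numbers of low vertices, forks and hubs.

\begin{defin}
A set of light vertices is \emph{thin} if every hub has at most $d-1$ neighbours in it.
\end{defin}

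\begin{lemma}\label{thin}
Let $U$ be a thin set that induces a connected graph.
\begin{itemize}
\item[(i)] A vertex $z\notin U$ that is not a hub has at most $\max(1,\sigma(z)+1)$ neighbours in $U$.
\item[(ii)] $G[U]$ is a tree, and $U$ contains at most one low vertex.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Put $r(z)=\max(2,\sigma(z)+2)$. Then $r(z)\leq d-1$ whenever $z$ is not a hub. Take a counterexample $(U,z)$ with $|U|$ as small as possible, so that $z$ has at least $r(z)$ neighbours in $U$. In particular $|U|\geq2$.

A vertex $u\in U$ with only one neighbour in $U$ is adjacent to $z$, since otherwise $(U\smallsetminus u,z)$ would be a smaller counterexample. So every vertex of $U$ has at least two neighbours in $X=U\cup\{z\}$, and $X$ is a core.

Choose $u\in U$ such that $U\smallsetminus u$ is connected. If $X=V$, then $u$ has at least $d$ neighbours in $U\smallsetminus u$, and $(U\smallsetminus u,u)$ is a smaller counterexample. If $X\neq V$, some $y\notin X$ has at least $d+1$ neighbours in $X$, hence at least $d$ in $U$. As $U$ is thin, $y$ is not a hub. It has at least $d-1\geq r(y)$ neighbours in $U\smallsetminus u$, so $(U\smallsetminus u,y)$ is a smaller counterexample.

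(ii) If $G[U]$ had a cycle, one vertex of the cycle would have two neighbours in the rest of it, contrary to (i). If $U$ had two low vertices, the path between them would be a core. It is not all of $V$, as $G$ is not a path. No hub has more than $d$ neighbours in it, because it is thin, and no other outside vertex has, by (i). This would give a $d$-cut.
\end{proof}

A \emph{terminal} is a vertex of degree $d+2$ that is adjacent to some hub. Let $T$ be the set of terminals, $F$ the set of the other vertices of degree $d+2$, and $D=V\smallsetminus F$. The set $F$ is thin, so it induces a forest. From now on a \emph{tree} means a component of this forest, and $t$ is the number of trees.

For each terminal choose one edge joining it to a hub, and let $G'$ be obtained from $G$ by deleting the chosen edges. Let $e'$ be the number of edges of $G'$ inside $D$, and put
$$
\rho_H=\sum_{z\text{ hub}}\deg_{G'}z,\qquad
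\rho_M=\sum_{z\text{ middle}}\sigma(z),\qquad
W=t+e'+d\rho_H+d\rho_M .
$$
We have $e(D)=|T|+e'$, and the degrees of the hubs in $G$ add up to $|T|+\rho_H$. In Lemma \ref{identity} a terminal contributes $-d-1$, a hub $z$ contributes $d\deg z-(d^2+3d+1)$, and a middle vertex $z$ contributes at least $d\,\sigma(z)/3$. The multiples of $|T|$ cancel, and we are left with
\begin{equation}\label{balance}
\Psi(G)\geq t+e'+d\rho_H+\tfrac13 d\rho_M-(d^2+3d+1)h-(2d+1)a-b.
\end{equation}
The three negative terms correspond to V1, V2 and V3.

\subsection{The hubs}
\begin{pro}\label{hubs}
$(d^2+3d+1)h\leq\frac23(t+e'+d\rho_H)$.
\end{pro}
\begin{proof}
Let $T_0\subseteq T$ be maximal among the sets in which every hub has at most $2d$ neighbours. Call a hub \emph{saturated} if it has exactly $2d$ neighbours in $T_0$.

Count the pairs $(z,u)$ where $z$ is a hub and $u$ is a neighbour of $z$, leaving out those with $z$ saturated and $u\notin T_0$. Every hub is the first entry of at least $2d$ of the remaining pairs. By maximality, at least one pair is left out for each $u\in T\smallsetminus T_0$. Hence
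\begin{equation}\label{saturate}
2dh\leq |T_0|+\rho_H .
\end{equation}

For $S\subseteq T_0$ and a tree $\tau$, let $k_\tau(S)$ be the number of edges between $S$ and $\tau$. By Lemma \ref{thin}(i) these edges have distinct ends in $S$. Put
$$
\varphi(S)=e(S)+\sum_\tau\bigl(k_\tau(S)-1\bigr)_+ .
$$
If $S$ is thin then so is $F\cup S$, which therefore induces a forest. Contracting the trees, we see that $\varphi(S)\leq|S|$ in this case.

An arbitrary $S\subseteq T_0$ becomes thin if we remove the neighbours of every hub that has at least $d$ neighbours in $S$. Each removed vertex lowers $\varphi$ by at most $d+2$. So, if $h(S)$ is the number of such hubs,
$$
\varphi(S)\leq|S|+2d(d+2)\,h(S).
$$

Let $S$ contain each element of $T_0$ independently with probability $p=1/16$. Then $\EE\, h(S)\leq 2^{2d}p^dh=4^{-d}h$, and $\EE\, e(S)=p^2e(T_0)$. Arrange the $k=k_\tau(T_0)$ edges at a tree $\tau$ in $\lfloor k/2\rfloor$ disjoint pairs. The number of pairs with both terminals in $S$ is at most $(k_\tau(S)-1)_+$, and its mean is at least $p^2(k-1)_+/2$. It follows that $\EE\,\varphi(S)\geq p^2\varphi(T_0)/2$, and
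$$
\varphi(T_0)\leq 32|T_0|+1024\,d(d+2)4^{-d}h\leq32|T_0|+h.
$$

Terminals have degree $d+1$ in $G'$. Adding these degrees over $T_0$ gives
$$
(d+1)|T_0|\leq\sum_\tau k_\tau(T_0)+e(T_0)+e'\leq\varphi(T_0)+t+e'.
$$
Thus $(d-31)|T_0|\leq t+e'+h$, and by \eqref{saturate}
$$
(2d^2-62d-1)h\leq t+e'+d\rho_H.
$$
Finally, $d^2+3d+1\leq\frac23(2d^2-62d-1)$ for $d\geq134$.
\end{proof}

\subsection{The low vertices}
\begin{pro}\label{low}
$(2d+1)a\leq 8W/d+8b$.
\end{pro}
\begin{proof}
By a \emph{piece} we mean a tree, a terminal or a low vertex. In $G'$ contract each tree to a point, discarding its inner edges. In the resulting multigraph consider the walks of length at most $3$ that start at a low vertex, visit only pieces, and never use the same edge twice in a row. Walks of length $0$ are included.

Each piece is the end of at most one such walk. Otherwise the pieces on two of these walks would form a connected set of light vertices containing a cycle or two low vertices. This set has at most $7$ vertices outside $F$, so it is thin, contrary to Lemma \ref{thin}(ii). In particular no walk of positive length ends at a low vertex.

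Let every low vertex send a charge of $2$ along each of its $d+1$ edges. The charge then moves for at most three steps in all, as follows:
\begin{itemize}
\item[-] a vertex that is not light keeps all it receives;
\item[-] a piece reached at the first step, and a terminal reached at the second step, divide their charge equally among their other edges in $G'$;
\item[-] a tree reached at the second step, and a piece reached at the third step, keep their charge.
\end{itemize}
Every tree and every terminal has at least $d+1$ edges in the contracted multigraph. So an edge that does not leave a low vertex carries at most $2/d$ in a given direction.

Each tree ends with at most $2/d$. A terminal ends with a positive charge only if it received it, at the third step, through an edge joining two terminals. Hence the pieces keep at most $(2/d)(t+e')$ in all. The hubs keep at most $2\rho_H$.

Let $z$ be a fork or a middle vertex. It has at most $\sigma(z)+1$ low neighbours, since together with $\sigma(z)+2$ of them it would form a core with $\sigma(z)+3\leq d$ vertices. So $z$ keeps at most $2(\sigma(z)+1)+2d\cdot 2/d\leq8\sigma(z)$. Altogether
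$$
(2d+2)a\leq\frac2d(t+e')+2\rho_H+8\rho_M+8b\leq\frac{8W}{d}+8b.\qedhere
$$
\end{proof}

Substituting the two propositions in \eqref{balance}, we obtain
\begin{equation}\label{reduced}
\Psi(G)\geq\Bigl(\frac13-\frac8d\Bigr)W-9b\geq\frac W4-9b .
\end{equation}
Together with Example \ref{basic}, this proves the following.

\begin{teo}\label{exact}
Let $d\geq134$. Every graph with $n\geq2$ vertices, fewer than $\mu_dn$ edges and no vertex of degree $d+3$ has a $d$-cut. The statement is false for any constant larger than $\mu_d$.
\end{teo}

\section{Counting the vertices of degree $d+3$}
We keep the notation of Section 2. By \eqref{reduced}, the excess can be negative only when $W<36b$. In that case the forks have many edges to few trees, and they form many cores. We look for one of these cores that is a side of a $d$-cut.

\begin{pro}\label{forks}
If $d$ is larger than an absolute constant and $W<36b$, then $b\leq d^{-d/9}n$.
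\end{pro}
\begin{proof}
The proof has four steps. The hypothesis is used in the form
\begin{equation}\label{small}
t+e'<36b,\qquad \rho_H+\rho_M<36b/d .
\end{equation}

\emph{Step 1.} For each fork and each tree adjacent to it, choose one edge between them, and call it a \emph{link}. There are at least $(d+3)b-2e'$ edges between forks and trees, and by Lemma \ref{thin}(i) at least half of them are links.

We divide the trees into smaller parts. Root a tree. As long as at least two links are attached to what remains of it, take a deepest vertex such that at least two links are attached to it and its remaining descendants, and split off this subtree. We call the subtrees obtained in this way \emph{blocks}.

Each branch below the top vertex of a block carries at most one link, so a block has between $2$ and $d+2$ links. They lead to distinct forks. In each tree at most one link is left over.

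Arrange the $k$ links of each block in $\lfloor k/2\rfloor\geq k/3$ disjoint pairs. A \emph{triple} consists of a block and the two forks of one of its pairs. By \eqref{small}, the number $P$ of triples satisfies
\begin{equation}\label{triples}
P\geq\frac13\Bigl(\frac{(d+3)b}{2}-e'-t\Bigr)\geq\frac{(d-69)b}{6}.
\end{equation}
Blocks and forks will both be called \emph{objects}. Each object lies in at most $d+3$ triples.

\emph{Step 2.} For a vertex $z$, let $\OO(z)$ be the set of objects that contain a neighbour of $z$. We give each $O\in\OO(z)$ a weight $w_z(O)$. If $z\notin F$ this is the number of neighbours of $z$ in $O$, and if $z\in F$ it is $1$. The weights add up to at most $\deg z$. If $z$ is not a hub, each of them is at most $\max(1,\sigma(z)+1)$, by Lemma \ref{thin}(i).

Select each object independently with probability $q=d^{-1/4}$. Say that $z$ is \emph{overloaded} if the selected objects in $\OO(z)$ have total weight greater than $d$. An object \emph{survives} if it is selected and lies in no $\OO(z)$ with $z$ overloaded. A triple is selected, or survives, if its three objects are selected, or survive.

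\emph{Step 3.} We claim that, for every outcome of the selection,
\begin{equation}\label{peel}
\#\{\text{surviving triples}\}\leq2\,\#\{\text{surviving forks}\}.
\end{equation}

Suppose that there is a nonempty family of surviving objects in which every block has at least two links, and every fork at least three links, to members of the family. In each of its blocks take the smallest subtree that contains the ends of those links. Let $X$ be the union of these subtrees and of the forks of the family. Then $X$ is a core.

Let $z$ be a vertex not in $X\cap F$. For every $O\in\OO(z)$, the vertex $z$ has at most $w_z(O)$ neighbours in $X\cap O$. For $z\in F$ this is because $X\cap O$ is connected or empty and $G[F]$ is a forest. If $z$ has a neighbour in $X$ it is not overloaded, so in any case it has at most $d$ neighbours in $X$. Applying this to a fork shows that $X\neq V$. Applying it to the vertices outside $X$ shows that $X$ is a side of a $d$-cut. Hence no such family exists.

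We can therefore delete the surviving objects one at a time, always taking a block with at most one link, or a fork with at most two links, to the objects that remain. Consider the sum of $(k-1)_+$ over the remaining blocks, where $k$ is the number of links from the block to the remaining forks. Deleting a block leaves this sum unchanged, and deleting a fork lowers it by at most $2$. At the start it is at least the number of surviving triples, and at the end it is zero. This proves \eqref{peel}.

\emph{Step 4.} Each triple is selected with probability $q^3$. By the union bound, the expected number of surviving triples is at least $q^3(P-\sum_z\ell(z))$, where
$$
\ell(z)=\sum_{\theta}\Pr(z\text{ is overloaded}\mid\theta\text{ is selected}),
$$
and $\theta$ runs over the triples with an object in $\OO(z)$. There are at most $(d+3)|\OO(z)|$ of these. We distinguish three cases.

\begin{enumerate}
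\item \emph{$z$ is a hub.} Then $|\OO(z)|\leq\deg_{G'}z$. By \eqref{small} the hubs contribute at most $(d+3)\rho_H\leq72b$ to $\sum_z\ell(z)$.

\item \emph{$z$ is middle.} We show that each conditional probability is at most $2q\sigma(z)$. This is trivial if $\sigma(z)>d/4$. Otherwise the objects of $\theta$ have total weight at most $\sigma(z)+3\leq d/3$. The other selected objects have expected total weight at most $2dq$, and Markov's inequality bounds the probability by $3q\leq2q\sigma(z)$. So the middle vertices contribute at most
$$4qd(d+3)\rho_M\leq144\,q(d+3)b.$$

\item \emph{$z$ is light or a fork.} All weights are at most $2$, and the objects of $\theta$ have total weight at most $4$. For $z$ to be overloaded, at least $(d-3)/2$ other objects of $\OO(z)$ must be selected. This has probability at most $2^{d+3}q^{(d-3)/2}$. So these vertices contribute at most $\eta n$, where
$$\eta=(d+3)^2\,2^{d+3}\,d^{-(d-3)/8}.$$
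\end{enumerate}

The expected number of surviving forks is at most $qb$. Take expectations in \eqref{peel}, divide by $q^3$ and use \eqref{triples}:
$$
\Bigl(\frac{d-69}{6}-72-144(d+3)d^{-1/4}-2d^{1/2}\Bigr)\,b\leq\eta n .
$$
For large $d$ the factor on the left is at least $1$, and $\eta\leq d^{-d/9}$.
\end{proof}

\begin{teo}\label{lower}
If $d$ is larger than an absolute constant, every graph with $n\geq2$ vertices and fewer than $(\mu_d-d^{-d/9})n$ edges has a $d$-cut.
\end{teo}
\begin{proof}
Let $G$ be $d$-immune. If $W\geq36b$, then $\Psi(G)\geq0$ by \eqref{reduced}. Otherwise \eqref{reduced} and Proposition \ref{forks} give $\Psi(G)\geq-9d^{-d/9}n$. In both cases $e(G)\geq(\mu_d-d^{-d/9})n$.
\end{proof}

\section{Immune graphs of density less than $\mu_d$}
In Lemma \ref{identity} a tree contributes $+1$ and a fork contributes $-1$. So we look for a variant of Example \ref{basic} with twice as many forks as paths.

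\begin{teo}\label{upper}
There is an absolute constant $C$ such that $\lambda_d\leq\mu_d-d^{-Cd}$ for every $d\geq2$.
\end{teo}
\begin{proof}
We define, in this order,
\begin{gather*}
k=2(d+3),\qquad E=d(d+1),\qquad \delta=18^{-10}(3k)^{-11},\\
\alpha=\frac{\delta}{4k^2},\qquad \beta=\Bigl(\frac\alpha2\Bigr)^{d+1},\qquad L=\Bigl\lceil\frac{24k}{\alpha\beta}\Bigr\rceil .
\end{gather*}
Then $L=d^{O(d)}$. The integer $d$ is fixed, and $N$ tends to infinity through the multiples of $d+1$. ``With high probability'' means with probability tending to $1$.

\emph{Step 1. A random multigraph.} Take $N$ disjoint paths, each with the $m=(k-1)L+1$ vertices $0,1,\dots,(k-1)L$. The $k$ vertices of a path that are multiples of $L$ are its \emph{joints}. A \emph{segment} is the set of the $L-1$ vertices strictly between two consecutive joints.

Give each joint one \emph{fork slot}. Give each path vertex as many \emph{terminal slots} as are needed to make the total number of its slots and path edges equal to $d+2$. A vertex of a segment has $d$ terminal slots, and a path has $S=dm+2-k$ of them. We have $(d+1)L\leq S\leq dkL$.

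Add $2N$ \emph{forks} with $d+3$ half-edges each, and $M=SN/(d+1)$ \emph{terminals} with $d+1$ half-edges each. Match the half-edges of the forks with the $kN$ fork slots, and those of the terminals with the $SN$ terminal slots, by independent uniformly random bijections. Call the resulting multigraph $G_0$.

Let $\Gamma$ be the multigraph obtained from $G_0$ by contracting each path to a point and discarding the path edges. We call its vertices \emph{nodes}. Let $\Gamma_0$ be the part of $\Gamma$ induced by the paths and the forks.

\emph{Step 2. Three properties.} With high probability the following hold:
\begin{itemize}
\item[P1.] at most $\sqrt N$ nodes lie on cycles of $\Gamma$ of length at most $13E$, where two parallel edges count as a cycle;
\item[P2.] for $1\leq j\leq\delta N$, every set of $j$ nodes of $\Gamma_0$ spans fewer than $1.1j$ edges;
\item[P3.] for every family of at least $\delta N/(2k)$ segments, more than $d$ terminals have all their half-edges matched to vertices of these segments.
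\end{itemize}

For P1, note that $\Gamma$ has $O(N)$ nodes, of bounded degree. For fixed $j$ there are $O(N^j)$ possible cycles of length $j$, and each is present with probability $O(N^{-j})$. So the expected number of nodes in question is $O(1)$, and Markov's inequality applies.

For P2, fix $j$ of the $3N$ nodes of $\Gamma_0$, and let $i=\lceil1.1j\rceil$. These nodes have at most $kj$ fork slots, and at most $kj$ of the $kN$ half-edges of forks. So they span at least $i$ edges with probability at most $\binom{kj}{i}(j/N)^i\leq(3kj/N)^{1.1j}$. Since $\binom{3N}{j}\leq(9N/j)^j$, property P2 fails with probability at most
$$
\sum_{1\leq j\leq\delta N}\Bigl(9\,(3k)^{1.1}\,(j/N)^{0.1}\Bigr)^j .
$$
By the choice of $\delta$ the $j$-th term is at most $2^{-j}$, and for fixed $j$ it tends to $0$. Hence the sum tends to $0$.

For P3, fix a family, and mark the terminal slots in its segments. There are at least $\delta N(L-1)d/(2k)\geq\alpha SN$ marked slots. Reveal one by one the partners of the half-edges of the first $\lfloor\alpha M/2\rfloor$ terminals. At least $\alpha SN/2$ marked slots are free at all times. So, whatever happened before, each of these terminals uses only marked slots with probability at least $\beta$.

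The number of such terminals therefore dominates a binomial variable of mean $\nu=\lfloor\alpha M/2\rfloor\beta$. As $M\geq LN$, for large $N$ we have $\nu\geq\alpha\beta LN/3\geq8kN$. By Chernoff's inequality \cite[Theorem 2.1]{JLR}, this variable is at most $\nu/2$ with probability at most $\exp(-\nu/8)\leq\exp(-kN)$. There are fewer than $2^{kN}$ families, and P3 follows.

\emph{Step 3. The graph.} Fix an outcome that satisfies P1, P2 and P3. Call the nodes counted in P1 \emph{bad}, and call bad also the vertices of $G_0$ that belong to them.

Add a complete graph $K$ on $2d+1$ new vertices. Join one vertex $z\in K$ to all the terminals, and join every bad vertex to all of $K$. Finally replace multiple edges by single ones. Let $G$ be the graph so obtained.

Both ends of a multiple edge of $G_0$ are bad. So a vertex of $G_0$ that is not bad has degree $d+3$ in $G$ if it is a fork, and degree $d+2$ otherwise.

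\emph{Step 4. For large $N$ the graph $G$ is $d$-immune.} A $d$-cut cannot split $K$. Suppose there is one, and let $X$ be its side disjoint from $K$. Then $X$ is a core. It has no bad vertex, and, because of $z$, it has at most $d$ terminals.

Let $\Gamma_X\subseteq\Gamma$ be formed by the nodes that meet $X$ and by the edges of $G[X]$ that are not path edges. By Remark \ref{ends} it has minimum degree at least $2$, so it contains a cycle. None of its nodes is bad, so it has more than $13E$ nodes. If it has $x$ paths and $y$ forks, then $x+y\geq12E$.

Call a path \emph{exceptional} if it is adjacent in $\Gamma_X$ to a terminal. There are at most $E$ such paths. The number $i$ of edges of $\Gamma_X$ between paths and forks satisfies $i\geq3y$ and $i\geq2(x-E)$. Hence
$$
i\geq\tfrac65(x+y-E)\geq1.1(x+y),
$$
and P2 gives $x+y>\delta N$. Since $3y\leq i\leq kx$, we have $x+y\leq kx$, so $x>\delta N/k$.

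Consider a path that meets $X$ and is not exceptional, and a component of its intersection with $X$. Only joints are adjacent to forks, and each joint is adjacent to just one. So by Remark \ref{ends} the ends of the component are two distinct joints, and $X$ contains a segment of this path.

Thus $X$ contains at least $x-E\geq\delta N/(2k)$ segments. By P3, more than $d$ terminals have all their half-edges matched into $X$. As $X$ has no bad vertex, each of these terminals has $d+1$ distinct neighbours in $X$, so it belongs to $X$. But $X$ has at most $d$ terminals, a contradiction.

\emph{Step 5. The number of edges.} We have
\begin{align*}
n&=(m+2)N+M+2d+1,\\
e(G)&=(m-1+k+S)N+M+O(\sqrt N).
\end{align*}
Using $m-1+k+S=(d+1)m+1$ and $(d+1)M=SN$, we find
$$
\Psi(G)=\bigl(d^2m-2d^2-4d-1-dS\bigr)N+O(\sqrt N).
$$
Since $dS=d^2m-2d^2-4d$, this says that $\Psi(G)=-N+O(\sqrt N)$. For large $N$ we have $n\leq3kLN$. Letting $N\to\infty$, we conclude that
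$$
\lambda_d\leq\mu_d-\frac{1}{3kL(2d+1)},
$$
and $3kL(2d+1)=d^{O(d)}$.
\end{proof}

The Main Theorem follows from Theorems \ref{lower} and \ref{upper}.

\begin{oss}
For $d=2$, Theorem \ref{upper} and the bound of \cite{NVV} give $2\leq\lambda_2<11/5$.
\end{oss}

\end{document}
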